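\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ba}{\mathfrak{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Compact sets of Baire class functions]{On ordinal ranks and representations of compact sets of Baire class functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact space may be represented in many ways as a pointwise compact set of Baire class functions. We study how far such a representation can be improved. We construct a separable compact set of Baire class $1$ functions on the Cantor set that is not a continuous image of any weak$^*$ compact subset of the bidual of a separable Banach space not containing $\ell^1$. This answers a question of Glasner and Megrelishvili. We also construct a separable Rosenthal compactum whose function space is standard Borel but which is not a continuous image of any compact set of Baire class $1$ functions on the Cantor set. This solves a problem of Marciszewski and Pol. Concerning ordinal ranks, we show that the small Baire classes determined by the ranks $\beta^*_\xi$ are distinguished by their compact subsets. In particular, they are pairwise non-homeomorphic in the pointwise topology, and so are the Baire classes themselves.
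\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Polish space and let $\xi$ be a nonzero countable ordinal. We write $\Ba_\xi(X)$ for the space of real valued functions of Baire class $\xi$ on $X$, equivalently, of $\Sigma^0_{\xi+1}$-measurable functions. Sets of functions always carry the topology of pointwise convergence. Building on work of Bourgain \cite{B}, Kechris and Louveau \cite{KL} used the oscillation rank $\beta$ to divide $\Ba_1(X)$ into the small Baire classes. Elekes, Kiss and Vidny\'anszky \cite{EKV} defined corresponding ranks $\beta^*_\xi$ on $\Ba_\xi(X)$, which were studied further by Leung, Ng and Tang \cite{LNT}. The rank $\beta^*_\xi$ records how simple one function can be made by a controlled change of its domain. This paper is concerned with the analogous problem for a compact set of functions, where the domain may be changed at will and only the topology of the set has to be kept.

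In the first Baire class, the problem comes from Banach space theory. A compact space is a \emph{Rosenthal compactum} if it embeds into $\Ba_1(Y)$ for some Polish space $Y$. It is \emph{strongly Rosenthal} if $Y$ can be taken to be compact, or equivalently, to be the Cantor set. A bounded set $\mathcal F$ of continuous functions on a compact metric space $Y$ is \emph{tame} if its pointwise closure lies in $\Ba_1(Y)$, and a compact space is \emph{admissible} if it embeds into the closure of a tame set. By the theorem of Odell and Rosenthal \cite{OR}, if $E$ is a separable Banach space not containing $\ell^1$, then every weak$^*$ compact subset of $E^{**}$ is admissible. Every admissible compactum arises in this way \cite[Theorem 6.16]{GM}. Clearly,
\[
\text{admissible}\ \Longrightarrow\ \text{strongly Rosenthal}\ \Longrightarrow\ \text{Rosenthal}.
\]

Glasner and Megrelishvili \cite{GM} asked whether the first implication can be reversed. For separable compacta, the question is still listed as open in \cite{Me}. The second implication cannot be reversed, as Pol \cite{P} showed in answer to a question of Talagrand \cite{T}. The obstruction in Pol's example is descriptive: if $K$ is separable and strongly Rosenthal, then $C(K)$, with the $\sigma$-algebra generated by the point evaluations, is a standard Borel space (see \cite{Ma,MP1}). Marciszewski and Pol asked whether this is the only obstruction for separable compacta. They proved that it is so for linearly ordered compacta \cite{MP1} and for the compacta associated with almost disjoint families \cite{MP2}. In a related direction, Avil\'es and Todorcevic \cite{AT} found strongly Rosenthal compacta that have no representation by functions with countably many discontinuities. Avil\'es and Krupski \cite{AK} found a Rosenthal compactum that is not a continuous image of a compactum with such a representation.

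Our main results answer the question of Glasner and Megrelishvili (Theorem \ref{tGM}) and that of Marciszewski and Pol (Theorem \ref{tMP}) in the negative. Both examples are separable, and neither is even a continuous image of a compactum in the smaller class. They come from a single construction, given in Section 3, and consist of functions of oscillation rank at most $2$. We begin in Section 2 with the ranks themselves. It is shown that each small Baire class, at any level $\xi$, contains a compact set that does not embed into a given smaller class on any Polish space. For $\xi=1$, this set can be chosen separable and admissible.

We now fix the definitions. Given $f:X\to\R$, $\ep>0$ and a closed set $F\subseteq X$, let $D^1(f,\ep,F)$ consist of those $x\in F$ such that every neighborhood of $x$ contains two points of $F$ at which the values of $f$ differ by at least $\ep$. Iterating, with intersections at limit stages, gives the sets $D^\alpha(f,\ep,F)$. For $f\in\Ba_1(X)$, the \emph{oscillation rank} $\beta(f)$ is the least $\alpha$ such that $D^\alpha(f,\ep,X)=\emptyset$ for all $\ep>0$. A subscript indicates the topology when necessary. If $\tau$ is the topology of $X$ and $f\in\Ba_\xi(X)$, then $\beta^*_\xi(f)$ is the least value of $\beta_{\tau'}(f)$, where $\tau'$ runs over the Polish topologies with $\tau\subseteq\tau'\subseteq\Sigma^0_\xi(\tau)$ in which $f$ is of Baire class $1$. Thus $\beta^*_1=\beta$. The \emph{small Baire classes} are the spaces
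\[
\Ba_\xi^\lambda(X)=\{f\in\Ba_\xi(X):\beta^*_\xi(f)\le\omega^\lambda\},\qquad 1\le\xi,\lambda<\omega_1 .
\]
If $\eta<\xi$, then $\beta^*_\xi\le1$ on $\Ba_\eta(X)$ by \cite[Lemma 3.1]{LNT}. Hence these spaces increase with $(\xi,\lambda)$ in the lexicographic order.

Sets are identified with their characteristic functions, so that families of sets carry the pointwise topology. We let $\N=\{0,1,\dots\}$ and $\Delta=\{0,1\}^\N$. The first $n$ terms of a sequence $t$ form the word $t|n$, the length of a word $s$ is $|s|$, and $[s]$ is the \emph{cylinder} of sequences extending $s$. We will use the facts that a Rosenthal compactum is sequentially compact \cite{R2} and Fr\'echet \cite[Theorem 3F]{BFT}; the latter means that the closure of any subset consists of the limits of its convergent sequences. For descriptive set theory we refer to \cite{K}.

\section{The small Baire classes are pairwise non-homeomorphic}

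Let $P$ and $Y$ be Polish spaces. Say that a set $A\subseteq P$ is \emph{reducible} to a function $f:Y\to\R$ if there are a continuous map $y:P\to Y$ and real numbers $a<b$ such that $f\circ y\le a$ on one of the sets $A$, $P\setminus A$ and $f\circ y\ge b$ on the other.

\begin{lem}\label{lred}
If $A\subseteq P$ is reducible to $f\in\Ba_\xi(Y)$, then $\chi_A\in\Ba_\xi(P)$ and $\beta^*_\xi(\chi_A)\le\beta^*_\xi(f)$.
\end{lem}

\begin{proof}
Take $y,a,b$ as in the definition. Then $\chi_A=\theta\circ f\circ y$ for a continuous $\theta:\R\to\R$, so $\chi_A\in\Ba_\xi(P)$. Let $\tau'$ be a topology on $Y$ at which $\beta^*_\xi(f)$ is attained. Let $\tau''$ be generated by the topology of $P$ and the sets $y^{-1}(O)$, $O\in\tau'$. Its members are $\Sigma^0_\xi$ sets. It is Polish, since $(P,\tau'')$ is homeomorphic to the graph of $y$, which is closed in $P\times(Y,\tau')$. As $y$ is $\tau''$-$\tau'$ continuous, $\chi_A$ is of Baire class $1$ for $\tau''$, and induction on $\alpha$ gives
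\[
y\big(D^\alpha_{\tau''}(\chi_A,\ep,P)\big)\subseteq D^\alpha_{\tau'}(f,b-a,Y)
\]
for all $\ep>0$. The lemma follows.
\end{proof}

An embedding of a nonseparable compact set need not be definable in any sense. The next lemma extracts a measurable object from it by means of the Cantor tree, which also underlies the example in \cite{P}. Here \emph{measurable} refers to the $\sigma$-algebra generated by the analytic sets.

\begin{lem}\label{lsel}
Let $K$ be a family of subsets of $\Delta$ that contains $\emptyset$, all singletons and all cylinders. Let $e$ be a continuous injection of $K$ into the Borel functions on a Polish space $Y$. There is a map $y:\Delta\to Y$ such that the functions
\[
p(t)=e(\emptyset)(y(t))\quad\text{and}\quad q(t)=e(\{t\})(y(t))
\]
differ at every point, and $(y,p,q):\Delta\to Y\times\R^2$ is measurable.
\end{lem}

\begin{proof}
Since $e(\{t\})(z)=\lim_n e([t|n])(z)$, this is a Borel function of $(t,z)\in\Delta\times Y$. Thus $\{(t,z):e(\{t\})(z)\ne e(\emptyset)(z)\}$ is a Borel set. It projects onto $\Delta$ because $e$ is injective. Apply the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}.
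\end{proof}

The remaining values of the embedding will be guessed one at a time along a tree, in the manner of Shelah's black box \cite{S}.

\begin{prop}\label{pbox}
Let $A$ be a Borel subset of $\Delta$. There is a compact family $K$ of subsets of $\Delta$ with the following properties.
\begin{enumerate}
\item Each member of $K$ is closed or has the form $h(\Delta\times\Delta\times A)$ for a topological embedding $h:\Delta^3\to\Delta$.
\item If $e$ is a continuous injection of $K$ into the Borel functions on a Polish space $Y$, then $A$ is reducible to some function in $e(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $\Delta$ a compatible metric of diameter $1$. There are only continuum many measurable maps $\Delta\to[0,1]^\N$. Assign pairwise disjoint Cantor subsets of $\Delta$ to them. Each map is Baire measurable on its Cantor set, and hence is continuous on a smaller Cantor set. This yields a disjoint family $\mathcal P_0$ of Cantor sets such that every measurable map from $\Delta$ into a Polish space has a continuous restriction to some member of $\mathcal P_0$.

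For each Cantor set $P\subseteq\Delta$, fix a homeomorphism $h_P:\Delta^3\to P$ and put $A_P=h_P(\Delta\times\Delta\times A)$. Call the sets $h_P(\{r\}\times\{r'\}\times\Delta)$ the \emph{lines} of $P$. List as $(W_r)_{r\in\Delta}$ the Borel subsets of $P$ that meet every line. The Borel set $W_r\cap h_P(\{r\}\times\Delta^2)$ is uncountable. Choose a Cantor set in it whose diameter is at most half that of $P$, and call the sets so chosen the \emph{successors} of $P$. They are pairwise disjoint, and every Borel subset of $P$ that meets all lines contains one of them.

Let $\mathcal P_{n+1}$ consist of the successors of the members of $\mathcal P_n$, and let $\mathcal P=\bigcup_n\mathcal P_n$. Each $\mathcal P_n$ is a disjoint family of sets of diameter at most $2^{-n}$. Let $K$ consist of $\emptyset$, the singletons, the cylinders and the sets $A_P$, $P\in\mathcal P$. Any two distinct points lie together in only finitely many members of $K$. So a set in the closure of $K$ that has two points belongs to $K$. Therefore $K$ is compact. It clearly satisfies (1).

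Suppose that (2) fails for some $e$, and take $y,p,q$ from Lemma \ref{lsel}. These maps are continuous on some member of $\mathcal P_0$, and $|p-q|$ is bounded away from $0$ there. Pass to successors finitely many times, and replace $e$ by $-e$ if necessary. By uniform continuity, we obtain $P_0\in\mathcal P$ and $a<b$ such that $y$ is continuous on $P_0$ and
\begin{equation}\label{epq}
p(t)<a<b<q(t)\quad\text{for all }t\in P_0 .
\end{equation}
Assume that $P_n\in\mathcal P$ has been chosen inside $P_0$, and let $g_n=e(A_{P_n})\circ y$ on $P_n$. Since $A$ is not reducible to $e(A_{P_n})$, the Borel set
\[
\{t\in A_{P_n}:g_n(t)<b\}\cup\{t\in P_n\setminus A_{P_n}:g_n(t)>a\}
\]
meets every line of $P_n$. Let $P_{n+1}$ be a successor of $P_n$ contained in it.

Let $t$ be the unique point of $\bigcap_nP_n$. If $t\in A_{P_n}$ for infinitely many $n$, then $A_{P_n}\to\{t\}$ along these $n$, and so $q(t)\le b$. Otherwise $A_{P_n}\to\emptyset$, and so $p(t)\ge a$. Both conclusions contradict (\ref{epq}).
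\end{proof}

We need the usual sets of prescribed oscillation rank. Let $\alpha$ be a countably infinite ordinal and let $C\subseteq\Delta$ be homeomorphic to $[1,\omega^\alpha]$. Denote its Cantor--Bendixson derivatives by $C^{(\gamma)}$, and let $A(C)$ be the union of the sets $C^{(\gamma)}\setminus C^{(\gamma+1)}$ with $\gamma$ even. Every neighborhood of a point of $C^{(\gamma+1)}$ meets both $C^{(\gamma)}\setminus C^{(\gamma+1)}$ and $C^{(\gamma+1)}\setminus C^{(\gamma+2)}$. Hence
\begin{equation}\label{epar}
D^\gamma(\chi_{A(C)},1,C)=C^{(\gamma)}\quad\text{for all }\gamma .
\end{equation}
On the other hand, if $A$ is any subset of $C$, then $\chi_A\in\Ba_1(\Delta)$ and $D^{1+\gamma}(\chi_A,\ep,\Delta)\subseteq C^{(\gamma)}$. Thus $\beta(\chi_A)\le\alpha+1$, with equality for $A=A(C)$.

\begin{thm}\label{trank}
Let $X$ be an uncountable Polish space, and let $\xi,\lambda,\eta,\mu$ be nonzero countable ordinals.
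\begin{enumerate}
\item If $\mu<\lambda$, there is a compact subset of $\Ba^\lambda_\xi(X)$ that does not embed into $\Ba^\mu_\xi(Y)$ for any Polish space $Y$.
\item If $\eta<\xi$, there is a compact subset of $\Ba^1_\xi(X)$ that does not embed into $\Ba_\eta(Y)$ for any Polish space $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\Delta\subseteq X$. Let $\zeta=\omega^\mu$ in case (1). Let $\zeta=\lambda=1$ in case (2). There is a set $A\subseteq\Delta$ with $\chi_A\in\Ba_\xi(\Delta)$ and $\zeta<\beta^*_\xi(\chi_A)\le\zeta+2$. This is \cite[Proposition 3.4]{LNT} if $\xi\ge2$, and it was shown above if $\xi=1$.

Take $K$ from Proposition \ref{pbox} and regard its members as subsets of $X$. The closed ones have rank at most $2$. A member $h(\Delta\times\Delta\times A)$, considered as a subset of $h(\Delta^3)$, is reducible to $\chi_A$ and so has rank at most $\zeta+2$. Its rank on $X$ is then at most $1+\zeta+2\le\omega^\lambda$. This follows from \cite[Lemma 3.5]{LNT} if $\xi\ge2$, and from the definition if $\xi=1$. Thus $K\subseteq\Ba^\lambda_\xi(X)$.

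By Proposition \ref{pbox} and Lemma \ref{lred}, every homeomorphic copy of $K$ in $\Ba_\xi(Y)$ contains a function $f$ with $\beta^*_\xi(f)>\zeta$. Such an $f$ lies outside $\Ba^\mu_\xi(Y)$ in case (1), and outside $\Ba_\eta(Y)$ in case (2).
\end{proof}

\begin{cor}
Let $X$ and $Y$ be uncountable Polish spaces. If $\Ba_\xi(X)$ and $\Ba_\eta(Y)$ are homeomorphic, then $\xi=\eta$. If $\Ba^\lambda_\xi(X)$ and $\Ba^\mu_\eta(Y)$ are homeomorphic, then $\xi=\eta$ and $\lambda=\mu$.
\end{cor}

In the first Baire class, the rank is already detected by separable admissible compacta.

\begin{thm}\label{tsep}
Let $\alpha$ be a countably infinite ordinal. There is a countable tame set in $C(\Delta)$ whose closure $K$ consists of functions with $\beta\le\alpha+1$, and such that every homeomorphic copy of $K$ in $\Ba_1(Y)$, $Y$ Polish, contains a function with $\beta\ge\alpha+1$.
\end{thm}

\begin{proof}
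View $\Delta$ as the group $\mathbb Z_2^\N$, and take $C$ as above with $C^{(\alpha)}=\{0\}$. Let $\mathcal V$ be the family of sets that, for some $m\in\N$ and $t\in\Delta$, are unions of cylinders of length $m$ each of which meets $t+C$. Let $K$ be the closure of $\mathcal V$. Only finitely many members of $\mathcal V$ correspond to each $m$. So a member of $K\setminus\mathcal V$ is the limit of a net in $\mathcal V$ whose parameters satisfy $m_i\to\infty$ and $t_i\to t$ for some $t$. Such a limit is contained in the closed set $t+C$. Conversely, let $H\subseteq t+C$ and enumerate $t+C$. Let $V_m$ be the union of the cylinders of length $m$ that meet $t+C$ and whose first point in the enumeration lies in $H$. Then $V_m\to H$. Thus $K$ consists of $\mathcal V$ and all subsets of translates of $C$. In particular, $\mathcal V$ is tame and $\beta\le\alpha+1$ on $K$.

Let $e:K\to\Ba_1(Y)$ be an embedding, and take $y,p,q$ from Lemma \ref{lsel}. Replacing $e$ by $-e$ if necessary, we find $a<b$ and a nonmeager $G_\delta$ set $G\subseteq\Delta$ on which $y$ is continuous and $p<a<b<q$. Put $C_m=C\cap[0|m]$ and $A_m=A(C)\cap C_m$. If $c\in C_m$, then $t+c+A_m$ is a subset of $[t|m]$, and it contains $t$ exactly when $c\in A_m$. By the continuity of $e$ at $\{t\}$ and at $\emptyset$, for each $t\in G$ there is an $n$ such that, for all $m\ge n$,
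\begin{equation}\label{esep}
e(t+c+A_m)(y(t))\ \begin{cases}>b&\text{if }c\in A_m,\\ <a&\text{if }c\in C_m\setminus A_m.\end{cases}
\end{equation}
Let $G_n$ be the set of $t\in G$ for which $n$ has this property. If $(V_k)$ is a sequence in $\mathcal V$ converging to $A_m$, then $e(r+A_m)(z)=\lim_ke(r+V_k)(z)$, which is a Borel function of $(r,z)$. Hence each $G_n$ is Borel. So some $G_n$ is comeager in a cylinder of some length $m\ge n$. That cylinder is invariant under translation by the countably many elements of $C_m$. It follows that $r+C_m\subseteq G_n$ for some $r$.

Taking $t=r+c$ in (\ref{esep}), we see that the map $c\mapsto y(r+c)$ reduces $A_m\subseteq C_m$ to $e(r+A_m)$. By (\ref{epar}) and Lemma \ref{lred}, $\beta(e(r+A_m))\ge\alpha+1$.
\end{proof}

\section{Compact families of graphs}

In this section we construct the compacta used in the two main theorems and prove the property they have in common. They are generated by graphs of continuous functions. The idea is that any representation on a compact domain forces the graphs to be continued over certain missing sets $B_s$. Over such a set, two disjoint graphs will be linked by a third, which coincides with each of them on half of $B_s$.

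Let $B=\{0,1,2\}^\N$. A word in the letters $0,1,2$ is a \emph{stem} if it is empty or ends with $2$. For a stem $s$, let $B_s$ be the set of sequences that consist of $s$ followed by an element of $\{0,1\}^\N$, and let $\mu_s$ be the coin tossing probability measure on $B_s$. The sets $B_s$ are compact, nowhere dense and pairwise disjoint. The complement of their union is the dense $G_\delta$ set $B_\infty$ of sequences with infinitely many $2$'s. Denote by $s_n(b)$ the longest stem that is an initial segment of $b|n$.

The construction depends on a sequence of maps $\rho=(\rho_n)$, where $\rho_n(b)$ is an initial segment of $b|n$ that depends only on $b|n$. It will be specified in Sections 4 and 5. For a stem $s$, set
\[
N_s=\{n\ge|s|:\rho_n(b)=s\text{ for all }b\in B_s\}.
\]
Let $\Lambda_n$ be the vector space over $\mathbb Z_2$ that has the words of length at most $n$ as a basis. Let $Z_n=\Lambda_n\times\mathbb Z_2$ and define
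\[
\varphi_n:B\to Z_n,\qquad\varphi_n(b)=(\rho_n(b),\,b(n)\bmod2).
\]
Let $U_n$ be the finite group of all functions $B\to Z_n$ of the form $c$ or $c+\varphi_n$, where $c\in Z_n$ is a constant. Observe that
\begin{equation}\label{efib}
\text{$\varphi_n$ is constant on the set where two distinct elements of $U_n$ agree.}
\end{equation}
Form the compact groups $Z=\prod_nZ_n$ and $U=\prod_nU_n$, and regard each $U_n$ as a subgroup of $U$. An element $u\in U$ is a continuous function from $B$ to $Z$, given by $u(b)=(u_n(b))_n$. The map $(b,u)\mapsto(b,u(b))$ from $B\times U$ onto $B\times Z$ is continuous. It is also open, since it sends $[b|m]\times[u|m]$ onto $[b|m]\times[u(b)|m]$.

Let $\Sigma=\bigcup_m\prod_{n<m}U_n$, and put $|u|=\infty$ for $u\in U$. From now on, $X$ is the Polish space $B_\infty\times Z$. For $\sigma\in\Sigma\cup U$, define
\[
P_\sigma=\{(b,z)\in X:z_n=\sigma_n(b)\text{ for all }n<|\sigma|\}.
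\]
These sets are closed in $X$, and $P_u$ is the graph of $u$ over $B_\infty$. Let $K(\rho)$ be the closure of the countable family $\{P_\sigma:\sigma\in\Sigma\}$ in $\{0,1\}^X$.

\begin{lem}\label{lSW}
Suppose that $K(\rho)$ is a continuous image of a strongly Rosenthal compactum $L$. Then there are a compact metric space $Y$, a relatively compact family $(f_\sigma)_{\sigma\in\Sigma}$ in $\Ba_1(Y)$ with values in $[0,1]$, a nonempty clopen set $\Omega\subseteq B\times Z$, a dense $G_\delta$ subset $G$ of $\Omega$ contained in $X$, and a continuous map $y:G\to Y$ such that
\begin{equation}\label{elift}
f_\sigma(y(x))=\chi_{P_\sigma}(x)\quad\text{for all }x\in G\text{ and }\sigma\in\Sigma .
\end{equation}
If $L$ is admissible, the functions $f_\sigma$ can be taken in the closure of a tame subset of $C(Y)$.
\end{lem}

\begin{proof}
Let $L\subseteq\Ba_1(Y_0)$ with $Y_0$ compact metric, and let $\pi:L\to K(\rho)$ be a continuous surjection. Choose $l_\sigma\in L$ with $\pi(l_\sigma)=\chi_{P_\sigma}$. For each $x\in X$, the function $l\mapsto\pi(l)(x)$ is continuous on $L$. By the Stone--Weierstrass theorem, there are $k\ge1$, a polynomial $p$ in $k$ variables with rational coefficients, and $(y_1,\dots,y_k)\in Y_0^k$ such that
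\[
|p(l_\sigma(y_1),\dots,l_\sigma(y_k))-\chi_{P_\sigma}(x)|\le\tfrac13\quad\text{for all }\sigma\in\Sigma .
\]
For fixed $k$ and $p$, this condition defines a Borel subset of $X\times Y_0^k$. Fix $k$ and $p$ for which its projection is nonmeager in $B\times Z$, and let $Y=Y_0^k$. The Jankov--von Neumann theorem gives a Baire measurable selector $y$ on the projection. Hence there are $\Omega$ and $G$ as in the statement such that $y$ is defined and continuous on $G$.

Let $\theta:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Define $T:\R^{Y_0}\to[0,1]^Y$ by
\[
(Tl)(y_1,\dots,y_k)=\theta\big(p(l(y_1),\dots,l(y_k))\big),
\]
and put $f_\sigma=Tl_\sigma$. Then (\ref{elift}) holds. The map $T$ is pointwise continuous, and it preserves both continuity and the first Baire class. So $T(L)$ is a compact subset of $\Ba_1(Y)$. If $L\subseteq\overline{\mathcal F}$ with $\mathcal F\subseteq C(Y_0)$ tame, then $T(L)\subseteq T(\overline{\mathcal F})=\overline{T(\mathcal F)}$, and $T(\mathcal F)$ is tame.
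\end{proof}

For the rest of the section, assume that objects as in Lemma \ref{lSW} are given. The closure of the graph of $y$ is a compact subset of $\Omega\times Y$. Its sections are nonempty, and its section at $x\in G$ is $\{y(x)\}$. Using a Borel selector \cite[Theorem 18.18]{K}, extend $y$ to a Borel map on $\Omega$ whose graph lies in this closure. Choose cylinders $V_0\subseteq B$ and $W_0\subseteq U$ so that $(b,u(b))\in\Omega$ for all $(b,u)\in V_0\times W_0$. For $u\in W_0$, define
\[
y_u:V_0\to Y,\quad y_u(b)=y(b,u(b)),\qquad G_u=\{b\in V_0:(b,u(b))\in G\}.
\]
The restriction of $y_u$ to the $G_\delta$ set $G_u$ is continuous. The next lemma is a version of Collingwood's maximality theorem for cluster sets (see \cite{CL}).

\begin{lem}\label{lcol}
For all $u$ in a comeager subset of $W_0$, the set $G_u$ is dense in $V_0$ and
\begin{equation}\label{ecol}
y_u(V)\subseteq\overline{y_u(V\cap G_u)}\quad\text{for every cylinder }V\subseteq V_0 .
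\end{equation}
\end{lem}

\begin{proof}
Since $(b,u)\mapsto(b,u(b))$ is continuous and open, the preimage of $G$ is comeager in $V_0\times W_0$. By the Kuratowski--Ulam theorem, $G_u$ is dense in $V_0$ for comeager many $u\in W_0$.

For each $O$ in a countable base of $Y$, choose an open set $O^*\subseteq\Omega$ with $O^*\cap G=y^{-1}(O)\cap G$. By the choice of the extension, $y^{-1}(O)\subseteq\overline{O^*}$. For a cylinder $V\subseteq V_0$, the set
\[
W(O,V)=\{u\in W_0:(b,u(b))\in O^*\text{ for some }b\in V\}
\]
is open, so its boundary is nowhere dense. Suppose that $u$ lies in none of these countably many boundaries and that $G_u$ is dense. Let $b\in V$ and $y_u(b)\in O$. Then $(b,u(b))\in\overline{O^*}$. By the openness of the map above, $u$ is in the closure of $W(O,V)$, and hence in $W(O,V)$. Thus the open set $\{b'\in V:(b',u(b'))\in O^*\}$ is nonempty. It contains a point $b'\in G_u$, and then $y_u(b')\in O$. This proves (\ref{ecol}).
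\end{proof}

For a cylinder $V\subseteq V_0$, let $S_V$ be the set of $u\in W_0$ with the following property: given finitely many stems $s$ with $B_s\subseteq V$, there are infinitely many $m$ such that
\[
\int f_{u|m}\circ y_u\,d\mu_s>\frac34
\]
for all of these stems. The integrands are Borel functions of $(b,u)$. Hence $S_V$ is a Borel set.

\begin{lem}\label{lSV}
If $u$ satisfies the conclusion of Lemma \ref{lcol}, then $u\in S_V$ for some cylinder $V\subseteq V_0$.
\end{lem}

\begin{proof}
Some subsequence of $(f_{u|m})_m$ converges pointwise to a function $f\in\Ba_1(Y)$. By (\ref{elift}), $f=1$ on $y_u(G_u)$. The set $\{f>\frac34\}$ is a countable union of closed sets. By the Baire category theorem in $G_u$, one of them contains $y_u(V\cap G_u)$ for some cylinder $V\subseteq V_0$. It follows from (\ref{ecol}) that $f\circ y_u>\frac34$ on all of $V$. The dominated convergence theorem now shows that $u\in S_V$.
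\end{proof}

For $u\in W_0$, a stem $s$ with $B_s\subseteq V_0$, and $n\ge|s|$, let
\[
\delta_{s,n}(u)=\sup_{\sigma\in\Sigma}\Big|\int(-1)^{b(n)}f_\sigma(y_u(b))\,d\mu_s(b)\Big| .
\]
This is a Borel function of $u$.

\begin{lem}\label{lgen}
There are $u\in W_0$ satisfying the conclusion of Lemma \ref{lcol} and a cylinder $V\subseteq V_0$ such that $u+U_n\subseteq S_V$ for all large $n$ and
\begin{equation}\label{edelta}
\lim_n\,\max_{w\in U_n}\delta_{s,n}(u+w)=0\quad\text{whenever }B_s\subseteq V_0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $u\in W_0$ and $s$ for the moment. Every sequence in $\{f_\sigma\circ y_u:\sigma\in\Sigma\}$ has a pointwise convergent subsequence. By dominated convergence, this set is relatively norm compact in $L^2(\mu_s)$. The functions $(-1)^{b(n)}$, $n\ge|s|$, are orthonormal there. Therefore $\delta_{s,n}(u)\to0$. In other words, for each $s$ and each rational $\ep>0$, the Borel sets
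\[
H_{s,\ep,N}=\{u\in W_0:\delta_{s,n}(u)\le\ep\text{ for all }n\ge N\},\qquad N\ge|s|,
\]
cover $W_0$.

Next, let $H$ be any Borel set in $U$. Choose an open set $O$ so that $H\triangle O$ is meager. The union $M_H$ of the translates of $H\triangle O$ by the elements of the countable set $\bigcup_nU_n$ is meager. If $u\in H\setminus M_H$, then $u\in O$. So for all large $n$ we have $u+U_n\subseteq O$, and consequently $u+U_n\subseteq H$.

Choose $u$ as in Lemma \ref{lcol} that lies outside $M_H$ whenever $H$ is one of the countably many sets $S_V$ or $H_{s,\ep,N}$. Lemma \ref{lSV} and the two preceding paragraphs show that $u$ is as required.
\end{proof}

\begin{prop}\label{pkey}
There are a nonempty compact set $\Phi\subseteq Y$ and a sequence $(g_n)$ in $\{f_\sigma:\sigma\in\Sigma\}$ with the following properties.
\begin{enumerate}
\item There is a dense subset of $\Phi$ on which every $g_n$ vanishes.
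\item For each nonempty relatively open set $O\subseteq\Phi$, there is a word $r$ such that for every stem $s$ extending $r$, some Borel probability measure $\nu_s$ on $O$ satisfies $\int g_n\,d\nu_s>\frac15$ for all but finitely many $n\in N_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $u$ and $V$ from Lemma \ref{lgen}, and let $\Phi=\overline{y_u(V\cap G_u)}$. Let $v_n\in U_n$ be the constant function with value $(0,1)$. Enumerate the stems $s$ with $B_s\subseteq V$. For all $n$ from some $n_0$ on, $u+v_n\in S_V$. So we can choose $m_n>n$ such that $g_n=f_{(u+v_n)|m_n}$ satisfies
\begin{equation}\label{ebig}
\int g_n\circ y_{u+v_n}\,d\mu_s>\frac34
\end{equation}
for the first $n$ stems in the enumeration. For $n<n_0$, put $g_n=g_{n_0}$.

The $n$-th coordinates of $u(b)$ and $(u+v_n)(b)$ differ for every $b$. Thus $P_u$ is disjoint from $P_{(u+v_n)|m_n}$. By (\ref{elift}), $g_n=0$ on $y_u(V\cap G_u)$. This proves (1).

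Let $O$ be as in (2), and pick $b_0\in V\cap G_u$ with $y_u(b_0)\in O$. By the continuity of $y_u$ on $G_u$ and (\ref{ecol}), there is a cylinder $[r]\subseteq V$ containing $b_0$ such that $y_u([r])\subseteq O$. If $s$ is a stem extending $r$, then $B_s\subseteq[r]$. Let $\nu_s$ be the image of $\mu_s$ under $y_u$.

Consider a large $n\in N_s$. Split $B_s$ into the halves $B_s^i=\{b\in B_s:b(n)=i\}$, $i=0,1$, and put $w_n=\varphi_n+(s,0)\in U_n$. For $b\in B_s$ we have $w_n(b)=(0,b(n))$. Hence
\[
y_{u+w_n}=y_u\ \text{ on }B^0_s\qquad\text{and}\qquad y_{u+w_n}=y_{u+v_n}\ \text{ on }B^1_s .
\]
Since $0\le g_n\le1$, it follows that
\begin{align*}
\int g_n\,d\nu_s&\ge\int_{B^0_s}g_n\circ y_{u+w_n}\,d\mu_s\\
&\ge\int_{B^1_s}g_n\circ y_{u+w_n}\,d\mu_s-\delta_{s,n}(u+w_n)\\
&=\int_{B^1_s}g_n\circ y_{u+v_n}\,d\mu_s-\delta_{s,n}(u+w_n)\\
&>\frac14-\delta_{s,n}(u+w_n)\qquad\text{by (\ref{ebig}).}
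\end{align*}
Now (2) follows from (\ref{edelta}).
\end{proof}

\section{Compacta with standard function spaces need not be strongly Rosenthal}

In this section, take $\rho_n(b)=s_n(b)$ and write $K_1$ for $K(\rho)$. Then $N_s=\{n:n\ge|s|\}$ for every stem $s$. Let $\mathcal D=\{P_\sigma:\sigma\in\Sigma\}$. For a net $(\sigma^i)$ in $\Sigma$ and $u\in U$, we write $\sigma^i\to u$ if, for each $m$, $\sigma^i$ eventually extends $u|m$. Since each $U_n$ is finite, every net in $\Sigma$ has a subnet that is constant or converges to some $u\in U$. The same holds for sequences and subsequences.

\begin{lem}\label{lK1}
Suppose that $\sigma^i\to u$ and $P_{\sigma^i}\to A$. Then $A\subseteq P_u$. If $A$ has more than one point, then $\sigma^i$ is eventually an initial segment of $u$, and $A=P_u$. Consequently, every member of $K_1$ belongs to $\mathcal D$, or has the form $P_u$, or has at most one point. In particular, $K_1$ is a separable Rosenthal compactum.
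\end{lem}

\begin{proof}
The inclusion $A\subseteq P_u$ is clear. Suppose that $A$ contains distinct points $(b,u(b))$ and $(b',u(b'))$. Since $b,b'\in B_\infty$, the lengths of $s_n(b)$ and $s_n(b')$ tend to infinity. So there is an $n_0$ such that $\varphi_n(b)\ne\varphi_n(b')$ for all $n\ge n_0$. Eventually $\sigma^i$ extends $u|n_0$ and $P_{\sigma^i}$ contains both points. By (\ref{efib}), $\sigma^i$ is then an initial segment of $u$. Hence $A=P_u$. This gives the description of $K_1$. All of its members are closed in $X$, so $K_1\subseteq\Ba_1(X)$.
\end{proof}

The next proof uses an explicit analytic cofinal family of convergent sequences. Such families were studied in general by Dodos \cite{D}.

\begin{prop}\label{pstd}
The space $C(K_1)$, with the $\sigma$-algebra generated by the point evaluations, is a standard Borel space.
\end{prop}

\begin{proof}
Let $C_{\mathcal D}\subseteq\R^{\mathcal D}$ be the set of restrictions to $\mathcal D$ of the functions in $C(K_1)$. As $K_1$ is Fr\'echet, the evaluations at points of $\mathcal D$ already generate the $\sigma$-algebra. So it suffices to show that $C_{\mathcal D}$ is Borel in $\R^{\mathcal D}$. By a theorem of Godefroy \cite[Theorem 4]{G}, valid for any countable dense subset of a Rosenthal compactum, $C_{\mathcal D}$ is analytic. By Souslin's theorem, it remains to show that its complement is analytic.

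Say that a sequence $(\sigma^j)$ in $\Sigma$ is \emph{controlled} by $x\in B\times Z$ if there are $u\in U$, $b\in B$, integers $n_j\to\infty$ and stems $s^j$ such that
\begin{itemize}
\item $x=(b,u(b))$, $n_j<|\sigma^j|$ and $\sigma^j|n_j=u|n_j$;
\item $s_{n_j}(b')=s^j$ for every $b'\in B$ with $\sigma^j_{n_j}(b')=u_{n_j}(b')$;
\item the sequences $s^j000\cdots$ converge to $b$ in $B$.
\end{itemize}
This is an analytic relation between $(\sigma^j)$ and $x$. Assume that it holds, and let $(b',z')\in P_{\sigma^j}$ for infinitely many $j$. The first condition gives $z'=u(b')$. The second then gives $s_{n_j}(b')=s^j$ for these $j$. As $b'\in B_\infty$, the third gives $b'=b$. Thus $(b',z')=x$. It follows that $P_{\sigma^j}\to\{x\}$ if $x$ lies in every $P_{\sigma^j}$, and that $P_{\sigma^j}\to\emptyset$ if $x$ lies in none. In these two cases we call $(\sigma^j)$ a \emph{test sequence} for $\{x\}$ and for $\emptyset$, respectively.

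\medskip
\noindent\underline{Claim}. If $P_{\sigma^j}\to A$ and $A$ has at most one point, then some subsequence of $(\sigma^j)$ is a test sequence for $A$.

\medskip
\noindent Since $A$ is neither in $\mathcal D$ nor of the form $P_u$, we may assume that $\sigma^j\to u$ and that no $\sigma^j$ is an initial segment of $u$. Let $n_j$ be the first place where $\sigma^j$ and $u$ differ. Then $n_j\to\infty$, and (\ref{efib}) provides stems $s^j$ satisfying the second condition. Passing to a subsequence, we may assume that $s^j000\cdots$ converges to some $b$, and that $(b,u(b))$ lies in all or in none of the sets $P_{\sigma^j}$. This proves the claim.

\medskip
A bounded function $h:\mathcal D\to\R$ fails to extend continuously to $K_1$ if and only if some $A\in K_1$ lies in the closures of both $\{h<a\}$ and $\{h>a'\}$ for some $a<a'$. Since $K_1$ is Fr\'echet, this means that $h$ has different limits along two sequences in $\mathcal D$ converging to $A$. No member of $\mathcal D$ is contained in a graph $P_u$. So, by Lemma \ref{lK1}, a sequence in $\mathcal D$ that converges to a member of $\mathcal D$ is eventually constant. By the same lemma, a sequence in $\mathcal D$ that converges to $P_u$ has a common subsequence with $(P_{u|m})_m$. Together with the claim, this shows that a function $h\in\R^{\mathcal D}$ lies outside $C_{\mathcal D}$ if and only if one of the following holds:
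\begin{enumerate}
\item $h$ is unbounded;
\item $(h(P_{u|m}))_m$ diverges for some $u\in U$;
\item there are test sequences $(\sigma^j)$ and $(\tilde\sigma^j)$ for the same set such that $(h(P_{\sigma^j}))$ and $(h(P_{\tilde\sigma^j}))$ converge to different limits.
\end{enumerate}
Each of these conditions is analytic.
\end{proof}

We can now solve the problem of Marciszewski and Pol \cite{MP1,MP2}.

\begin{thm}\label{tMP}
The space $K_1$ is a separable Rosenthal compactum, and $C(K_1)$ is a standard Borel space for the $\sigma$-algebra generated by the point evaluations. However, $K_1$ is not a continuous image of any strongly Rosenthal compactum. In particular, it does not embed into $\Ba_1(\Delta)$.
\end{thm}

\begin{proof}
The first sentence is given by Lemma \ref{lK1} and Proposition \ref{pstd}. Suppose that $K_1$ is a continuous image of a strongly Rosenthal compactum. Take $Y$, $\Phi$ and $(g_n)$ from Lemma \ref{lSW} and Proposition \ref{pkey}. Some subsequence of $(g_n)$ converges pointwise to a function $g\in\Ba_1(Y)$, and $g$ vanishes on a dense subset of $\Phi$. Let $O$ be a nonempty relatively open subset of $\Phi$. Since every $N_s$ is cofinite, Proposition \ref{pkey}(2) and dominated convergence give a probability measure $\nu$ on $O$ with $\int g\,d\nu\ge\frac15$. So $g\ge\frac15$ at some point of $O$. Therefore $D^1(g,\frac15,\Phi)=\Phi$. This is impossible, since the restriction of a Baire class $1$ function to $\Phi$ has a point of continuity.
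\end{proof}

\section{Separable strongly Rosenthal compacta need not be admissible}

We now let each coordinate $n$ link the graphs over the stems of one length only. This leaves room to continue the graphs to the compact space $B\times Z$. Fix a function $\ell:\N\to\N$ that takes every value infinitely often, and put
\[
\rho_n(b)=\begin{cases}s_n(b)&\text{if }|s_n(b)|=\ell(n),\\ b|n&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eNs}
N_s\supseteq\{n\ge|s|:\ell(n)=|s|\}\quad\text{for every stem }s .
\end{equation}
For $j\in\N$, let $F_j$ be the compact set $\bigcup\{B_s:|s|=j\}$. Put $j(b)=j$ if $b\in F_j$, and $j(b)=\infty$ if $b\in B_\infty$. For $\sigma\in\Sigma\cup U$, define
\[
Q_\sigma=\{(b,z)\in B\times Z:z_n=\sigma_n(b)\text{ for all }n<|\sigma|\text{ with }\ell(n)\ne j(b)\}.
\]
This is the intersection over $n<|\sigma|$ of the closed sets
\[
\{(b,z):z_n=\sigma_n(b)\}\cup(F_{\ell(n)}\times Z),
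\]
so it is closed. Let $K_2$ be the closure of $\{Q_\sigma:\sigma\in\Sigma\}$ in $\{0,1\}^{B\times Z}$. Since $Q_\sigma\cap X=P_\sigma$, restriction to $X$ maps $K_2$ continuously onto $K(\rho)$.

\begin{lem}\label{lK2}
Every member of $K_2$ is a closed subset of $B\times Z$.
\end{lem}

\begin{proof}
If $b\in B_\infty$, then $|\rho_n(b)|\ge|s_n(b)|\to\infty$. If $b\in F_j$, then $\rho_n(b)=b|n$ whenever $n\ge j$ and $\ell(n)\ne j$. Hence, for any distinct $b,b'\in B$,
\begin{equation}\label{edist}
\varphi_n(b)\ne\varphi_n(b')\quad\text{for all large $n$ with }\ell(n)\notin\{j(b),j(b')\}.
\end{equation}

It suffices to consider a set $A=\lim_iQ_{\sigma^i}$, where $(\sigma^i)$ is a net with $\sigma^i\to u\in U$. Then $A\subseteq Q_u$. A point $(b,z)\in Q_u$ belongs to $Q_{\sigma^i}$ if and only if
\[
\sigma^i_n(b)=u_n(b)\quad\text{for all }n<|\sigma^i|\text{ with }\ell(n)\ne j(b).
\]
Let $M$ be the set of $b\in B$ for which this holds eventually in $i$. Then $A=Q_u\cap(M\times Z)$, and we need only show that $M$ is closed. Put
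\[
J^i=\{\ell(n):n<|\sigma^i|,\ \sigma^i_n\ne u_n\}\subseteq\N .
\]
If $J^i\subseteq\{j(b)\}$ eventually, then $b\in M$. In the other direction, let $b$ and $b'$ be distinct points of $M$. By (\ref{efib}), (\ref{edist}) and the convergence $\sigma^i\to u$, we have $J^i\subseteq\{j(b),j(b')\}$ eventually.

It follows that if $M$ contains two points of some $F_j$, then it contains $F_j$. If $M$ contains two points of $B_\infty$, or if $j(\cdot)$ takes three different values on $M$, then $J^i$ is eventually empty, and so $M=B$. Thus either $M=B$, or $M$ is the union of at most two sets, each of which is a singleton or one of the sets $F_j$. In all cases $M$ is closed.
\end{proof}

The following theorem answers the question of Glasner and Megrelishvili \cite{GM,Me}.

\begin{thm}\label{tGM}
The space $K_2$ is a separable compact set of Baire class $1$ functions, all of oscillation rank at most $2$, on the Cantor set $B\times Z$. It is not a continuous image of any admissible compactum. In particular, it is strongly Rosenthal but not admissible.
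\end{thm}

\begin{proof}
The first sentence follows from Lemma \ref{lK2}. Suppose that $K_2$ is a continuous image of an admissible compactum. Then so is $K(\rho)$. Take $Y$, $\Phi$ and $(g_n)$ from Lemma \ref{lSW} and Proposition \ref{pkey}, with all $g_n$ in the closure of a tame set $\mathcal F\subseteq C(Y)$.

Let $O_1,\dots,O_k$ be nonempty relatively open subsets of $\Phi$, and let $r_1,\dots,r_k$ be the words given by Proposition \ref{pkey}(2). Extend these words to stems of a common length $j$. By (\ref{eNs}), if $n$ is large and $\ell(n)=j$, then $g_n$ takes a value greater than $\frac15$ on each $O_i$. It also takes the value $0$ on each $O_i$. Approximating $g_n$ at $2k$ points, we obtain $h\in\mathcal F$ such that each $O_i$ meets both of the open sets $\{h<\frac1{10}\}$ and $\{h>\frac15\}$.

We finish with Rosenthal's independence argument \cite{R1}. By the preceding paragraph, we can choose $h_0,h_1,\ldots\in\mathcal F$ inductively so that, for every $m$ and every $I\subseteq\{0,\dots,m\}$, the relatively open set
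\[
\Phi\cap\bigcap_{i\in I}\{h_i>\tfrac15\}\cap\bigcap_{i\le m,\ i\notin I}\{h_i<\tfrac1{10}\}
\]
is nonempty. Since $\Phi$ is compact, for every $I\subseteq\N$ there is a point at which $h_i\ge\frac15$ for all $i\in I$ and $h_i\le\frac1{10}$ for all $i\notin I$. Hence no subsequence of $(h_i)$ converges pointwise. This contradicts the sequential compactness of the Rosenthal compactum $\overline{\mathcal F}$.
\end{proof}

\begin{cor}
Let $E$ be a separable Banach space. If some weak$^*$ compact subset of $E^{**}$ maps continuously onto $K_1$ or onto $K_2$, then $E$ contains an isomorphic copy of $\ell^1$.
\end{cor}

\begin{proof}
Otherwise, by \cite{OR}, every ball of $E$ is a tame set of functions on $(B_{E^*},w^*)$. By Goldstine's theorem, every weak$^*$ compact subset of $E^{**}$ is then admissible. This contradicts Theorem \ref{tMP} or Theorem \ref{tGM}.
\end{proof}

\noindent\textbf{Remark}. The enveloping semigroup of a tame compact metric dynamical system is admissible \cite[Proposition 6.15]{GM}. Thus no closed subset of such a semigroup maps continuously onto $K_2$.

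\end{document}
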